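\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Per}{\mathsf{Per}}
\newcommand{\Ll}{\mathcal L}
\newcommand{\safe}{\mathsf{safe}}
\newcommand{\All}{\mathsf A}

\title{A proper extension of the modal $\mu$-calculus\\ that has the finite model property,\\ and a Lindstr\"om theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Benthem, ten Cate and V\"a\"an\"anen asked whether the modal $\mu$-calculus is characterized by bisimulation invariance and the finite model property. We show that it is not: a strictly stronger logic has both properties, and it is even closed under substitution and under hiding of nodes. We also find a condition that repairs the characterization. Among logics with these closure properties, the $\mu$-calculus is the only one that has the finite model property and is closed under bisimulation quantifiers.
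\end{abstract}

\section{Introduction}

A Lindstr\"om theorem describes a logic as the strongest one with certain structural properties. The original example is first-order logic, where the properties are compactness and the L\"owenheim--Skolem theorem~\cite{Lin69}. Similar results are known for basic modal logic, where bisimulation invariance is combined with finite depth~\cite{Rij95} or with compactness~\cite{Ben07}, and for modal logic with a global modality~\cite{OP08}.

These theorems do not extend to the modal $\mu$-calculus, which is not compact and looks arbitrarily deep into a model. It does have the finite model property, and van Benthem, ten Cate and V\"a\"an\"anen~\cite{BCV09} asked whether this property, together with bisimulation invariance, characterizes it. A positive answer looks plausible, since familiar extensions such as fixpoint logic with chop~\cite{MO99} and the modal iteration calculus~\cite{DGK04} have satisfiable formulas with no finite model.

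Three lines of work come close to the question.

Janin and Walukiewicz~\cite{JW96} proved that the $\mu$-calculus is the bisimulation-invariant fragment of monadic second-order logic (\textsc{mso}). Colcombet, Doumane and Kuperberg~\cite{CDK25} proved the same over finite models. These are maximality results, but only inside a fixed larger logic.

D'Agostino and Hollenberg~\cite{DH00} showed that the $\mu$-calculus is closed under bisimulation quantifiers, which is the semantic form of uniform interpolation, and that it arises from propositional dynamic logic by adding them. This describes it as a \emph{least} logic, and says nothing about stronger ones.

Boja\'nczyk, Kelmendi, Stefa\'nski and Zetzsche~\cite{BKSZ20} proved that \textsc{mso} on $\omega$-words, extended by any non-regular language with a neutral letter, can express unboundedness. Here no larger logic is fixed in advance, but the models do not branch.

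In this paper we answer the question of~\cite{BCV09} negatively, and then prove a Lindstr\"om theorem for the $\mu$-calculus that uses one more property, namely closure under bisimulation quantifiers.

The difficulty in the negative answer is that a new operator can be evaluated at every node and on every definable part of a model. An operator that compares lengths can then usually be used to demand longer and longer paths. We avoid this with an idea of Boja\'nczyk and Klin~\cite{BK19}. They obtained a non-regular tree language with a sort-wise finite algebra by asking for a rigid property, antiregularity, only on a dense set of subtrees. We treat periodicity in the dual way, and ask only that it holds \emph{somewhere}. Both this property and its negation are then certified by witnesses that can be placed as deep as we like, and such witnesses can be reused.

Density also drives the positive result, where it lets a formula speak about one piece of a model that is repeated throughout. Using dense sets to make monadic quantifiers uniform goes back to Shelah~\cite{She75}. The proof further relies on the theorem of~\cite{BKSZ20}, and on the method of extremal elements from~\cite{CDK25}, which we adapt in Section~\ref{sec:grammars}.

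\section{Modal logics}

A \emph{model} is a directed graph with an initial node, where every node is labelled by a set of propositional letters. We disregard unreachable nodes, and all letters except the finitely many under discussion. Every model is bisimilar to a tree. An $\omega$-word is viewed as a model that consists of one infinite path.

Let $V$ and $H$ be sets of nodes in a model $M$. The model $M[V,H]$ has the same nodes and labels as $M$. It has an edge from $x$ to $y$ if $y\in V$ and $M$ has a path of positive length from $x$ to $y$ with all intermediate nodes in $H$. We think of $V$ as the \emph{visible} nodes and of $H$ as the \emph{hidden} ones. For $H=\emptyset$ this is relativization to $V$. Hiding twice is the same as hiding once:
\begin{equation}\label{eq:twice}
M[V,H][V',H']=M[V\cap V',\,H\cup(V\cap H')].
\end{equation}

\begin{defi}
A \emph{modal logic} is a set of formulas. Each formula has finitely many letters and defines a class of models that is closed under bisimulation over those letters. We require that the logic
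\begin{itemize}
\item contains the formulas built from letters, Boolean connectives and $\Diamond$;
\item is closed under \emph{substitution} of its formulas for letters;
\item is closed under \emph{hiding}: for all formulas $\varphi,\alpha,\beta$ there is a formula $\varphi^{\alpha,\beta}$ that holds in $M$ if and only if $\varphi$ holds in $M[V,H]$, where $V$ and $H$ are the sets defined in $M$ by $\alpha$ and $\beta$.
\end{itemize}
\end{defi}
\noindent In particular, a modal logic is closed under Boolean connectives, renaming and relativization, the usual requirements on abstract logics. It has the \emph{finite model property} if every satisfiable formula has a finite model.

A \emph{$p$-variant} of a model is a model bisimilar to it over all letters except $p$. A logic is \emph{closed under bisimulation quantifiers} if for every $\varphi$ and $p$ it has a formula $\exists p.\varphi$ that holds in exactly those models that have a $p$-variant satisfying $\varphi$. We write $\forall p$ for $\neg\exists p\neg$.

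The $\mu$-calculus is a modal logic. To hide nodes, one replaces each subformula $\Diamond\varphi$ by $\mu X.\Diamond((\alpha\wedge\varphi)\vee(\beta\wedge X))$. It has the finite model property~\cite{SE89} and is closed under bisimulation quantifiers~\cite{DH00}. On $\omega$-words it defines exactly the $\omega$-regular languages, and it defines every finite model up to bisimulation. Every tree has a countable subtree whose nodes satisfy the same $\mu$-formulas as before: keep only the children chosen by winning strategies for the countably many formulas.

The $\mu$-calculus is equivalent to \emph{$\mu$-automata}~\cite{JW95}. Such an automaton has finitely many states, each with a priority, and an initial state. For each state and label it has a family of allowed sets of states. Acceptance is defined by a parity game. In a position $(x,q)$, Automaton picks a set $S$ allowed for $q$ and the label of $x$, and a relation between the successors of $x$ and $S$ that is total in both directions. Pathfinder then picks a pair from this relation. We use positional determinacy of parity games~\cite{EJ91}.

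A \emph{run} is a labelling of nodes by states, with the initial state in the initial node, where the successors of each node carry an allowed set and all infinite paths satisfy the parity condition. A model with a run is accepted. Conversely, if a model is accepted, then the tree of plays of a winning strategy has a run, and it is mapped onto the model by a functional bisimulation.

\begin{thm}\label{thm:no}
There is a modal logic with the finite model property that is strictly more expressive than the $\mu$-calculus.
\end{thm}

\begin{thm}\label{thm:yes}
Up to expressive power, the $\mu$-calculus is the only modal logic that has the finite model property and is closed under bisimulation quantifiers.
\end{thm}

\begin{rem}
By Theorem~\ref{thm:no}, the quantifiers cannot be dropped from Theorem~\ref{thm:yes}. Neither can the finite model property, as the logic of all bisimulation-invariant properties shows. We do not know whether hiding can be weakened to relativization in Theorem~\ref{thm:yes}.
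\end{rem}

\section{Somewhere periodic models}

Fix a letter $p$ and let $n\ge1$. A node is \emph{$n$-periodic} if no dead end is reachable from it, and every path from it has $p$ exactly at the steps $0,n,2n,\ldots$ For each $n$ this is expressed by a $\mu$-formula. A node is \emph{periodic} if it is $n$-periodic for some $n$. A model is \emph{somewhere periodic} if a periodic node is reachable from the initial node in at least one step.

Let $\mu(\Per)$ be the $\mu$-calculus extended with formulas $\Per(\alpha,\beta,\gamma)$, where $\alpha,\beta,\gamma$ are formulas of $\mu(\Per)$ without free fixpoint variables. Such a formula says that $M[\alpha,\beta]$ is somewhere periodic, with $\gamma$ in the role of $p$.

\begin{lem}\label{lem:proper}
The logic $\mu(\Per)$ is a modal logic, and it is strictly more expressive than the $\mu$-calculus, even on finite models.
\end{lem}
\begin{proof}
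A bisimulation that respects $\alpha$ and $\beta$ remains a bisimulation after hiding, so all formulas are bisimulation invariant. Closure under substitution is clear. Closure under hiding follows by induction, using~\eqref{eq:twice} for the new operator.

Write $1$ for a position with $p$ and $0$ for one without. The word $(10^n10^m)^\omega$ is bisimilar to a finite cycle, and it is somewhere periodic if and only if $n=m$. No $\omega$-regular language has this behaviour.
\end{proof}

The rest of this section proves the finite model property. Fix a formula $\varphi$ of $\mu(\Per)$ and a tree $M$ that satisfies it. We will find a satisfiable $\mu$-formula that implies $\varphi$.

Let $\Per(\alpha_j,\beta_j,\gamma_j)$, for $j=1,\ldots,k$, be the subformulas of $\varphi$ that begin with the new operator. Label $M$ by fresh letters as follows. The letters $v_j$, $p_j$ and $r_j$ mark the nodes that satisfy $\alpha_j$, $\gamma_j$ and $\Per(\alpha_j,\beta_j,\gamma_j)$, respectively. The letter $h_j$ marks the nodes that satisfy $\beta_j$ and have a successor in $M[\alpha_j,\beta_j]$. Write $M_j$ for $M[v_j,h_j]$, with $p_j$ in the role of $p$. It has the same edges as $M[\alpha_j,\beta_j]$. Since $\Per(v_j,h_j,p_j)$ is a countable disjunction of $\mu$-formulas, we may assume that $M$ is countable.

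A \emph{$j$-path} is a path in $M$, possibly of length zero, whose nodes after the first satisfy $v_j\vee h_j$. When $j$ is understood, \emph{visible} means satisfying $v_j$. Reachability of visible nodes in $M_j$ is the same as reachability by $j$-paths. A visible node is \emph{barren} if no node with $p_j$ is reachable from it in $M_j$ in at least one step. We use two kinds of $\mu$-formulas, for $n,m\ge1$:
\begin{itemize}
\item $\pi_{j,n}$ says that some $j$-path leads to a visible node that is $n$-periodic in $M_j$;
\item $\sigma_{j,n,m}$ says that the node is visible, satisfies $p_j$, and starts two paths in $M_j$: one on which $p_j$ next holds after exactly $n$ steps, and one of length $m$ whose last node satisfies $p_j$ if and only if $n$ does not divide $m$.
\end{itemize}
The definitions immediately give the following.
\begin{equation}\label{eq:spoil}
\parbox{0.85\textwidth}{A node reachable in $M_j$ from a periodic node is not barren and satisfies no formula $\sigma_{j,n,m}$.}
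\end{equation}

A \emph{witness} for $j$ is a connected set of nodes in the tree. Its least node is called its \emph{top}. There are two kinds.
\begin{itemize}
\item A \emph{positive} witness consists of all nodes reachable by $j$-paths from a visible $n$-periodic node. All its nodes satisfy $\pi_{j,n}$.
\item A \emph{negative} witness has a top that satisfies some $\sigma_{j,n,m}$, and it contains $j$-paths that realize the two required paths.
\end{itemize}

Let $U_j^+$ be the union of all positive witnesses for $j$. Let $U_j^-$ consist of those nodes that are reached by a $j$-path of positive length from a node without $r_j$, and from which no $j$-path leads to a barren node. Both sets are closed under following $j$-paths.

\begin{lem}\label{lem:dense}
Every node of $U_j^+\cup U_j^-$ starts an infinite $j$-path. From every node of $U_j^+$, a $j$-path leads to the top of a positive witness for $j$. From every node of $U_j^-$, a $j$-path leads to the top of a finite negative witness for $j$, all of whose nodes are reachable from the top by $j$-paths.
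\end{lem}
\begin{proof}
By the choice of $h_j$, from a node of either set a $j$-path leads to a visible node. No visible node of either set is barren. Hence we can go on forever, and in particular we can reach a visible node $y$ with $p_j$. In $U_j^+$ the node $y$ is periodic.

In $U_j^-$, pick a path in $M_j$ from $y$ on which $p_j$ holds again, say first after $n$ steps. The node $y$ is not $n$-periodic, because it is reachable from a node without $r_j$. No dead end is reachable from $y$ in $M_j$, because dead ends are barren. So some finite path from $y$ ends in a node with the wrong value of $p_j$, and $y$ satisfies some $\sigma_{j,n,m}$.
\end{proof}

Witnesses may overlap in complicated ways. However, they are dense, and so we can choose enough of them that overlap only by inclusion.

\begin{lem}\label{lem:levels}
There is a family of witnesses that avoid the root, each with a \emph{level} in $\{0,\ldots,k\}$, such that:
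\begin{enumerate}
\item[(i)] from every node of $U_j^+$, a $j$-path leads into a chosen positive witness for $j$;
\item[(ii)] from every node of $U_j^-$, a $j$-path leads to the top of a chosen negative witness for $j$;
\item[(iii)] witnesses of the same level are disjoint, and every witness of level $\ell+1$ is contained in a witness of level $\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
There are countably many requirements in (i) and (ii), and we treat them one at a time. Consider the requirement for a node $x$ and an index $j$. If it is already met, do nothing. Otherwise walk down from $x$ along a $j$-path, in three phases.

First, go deeper than the root, the tops of the finitely many witnesses chosen so far, and all nodes of the negative ones.

Next, consider in turn each positive witness $C$ chosen so far. If some $j$-path from the current node leads outside $C$, follow it. We are deeper than the top of $C$, so we can never enter $C$ afterwards. If there is no such path, then all $j$-paths from the current node stay in $C$.

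Finally, walk to the top of a witness given by Lemma~\ref{lem:dense}, and add this witness to the family.

The new witness is disjoint from every earlier negative witness. For every earlier positive witness, it is either contained in it or disjoint from it. Moreover, two chosen positive witnesses for the same $j$ are disjoint, since otherwise the later requirement would already have been met. Therefore the earlier witnesses that contain the new one form a chain of length at most $k$. Let this length be the level of the new witness. Then (iii) holds.
\end{proof}

We record the family with fresh letters, called \emph{marks of level $\ell$}. The mark $c^+_{j,\ell}$ is put on all nodes of the chosen positive witnesses for $j$ of level $\ell$. The mark $c^-_{j,\ell}$ is put on the tops of the negative ones. We also treat $U_j^+$ and $U_j^-$ as letters. The tree now satisfies a $\mu$-formula $\psi$ which says the following.
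\begin{enumerate}
\item[(a)] The formula $\varphi$ holds, and $v_j,h_j,p_j$ have their intended meanings everywhere, when each subformula $\Per(\alpha_i,\beta_i,\gamma_i)$ is read as $r_i$.
\item[(b)] From every node with $r_j$, a $j$-path of positive length leads to $U_j^+$.
\item[(c)] If a visible node is reached by a $j$-path of positive length from a node without $r_j$, then it is in $U_j^-$ or has a $j$-path to a barren node.
\item[(d)] From every node of $U_j^+$ a $j$-path leads to some $c^+_{j,\ell}$, and from every node of $U_j^-$ a $j$-path leads to some $c^-_{j,\ell}$.
\end{enumerate}
Say that the marks of level $\ell$ are \emph{correct} in a model if every node with $c^+_{j,\ell}$ satisfies some $\pi_{j,n}$, and every node with $c^-_{j,\ell}$ satisfies some $\sigma_{j,n,m}$.

\begin{lem}\label{lem:sound}
Every model of $\psi$ in which all marks are correct satisfies $\varphi$.
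\end{lem}
\begin{proof}
By (b) and (d), every node with $r_j$ satisfies $\Per(v_j,h_j,p_j)$. By (c), (d) and~\eqref{eq:spoil}, no other node does. By (a) and induction on the nesting of $\Per$, the letter $r_j$ marks exactly the nodes that satisfy $\Per(\alpha_j,\beta_j,\gamma_j)$. Hence $\varphi$ holds.
\end{proof}

Correctness of marks is an infinite disjunction. We make it finite, one level at a time, by the standard argument that produces regular trees from positional strategies.

\begin{lem}\label{lem:redirect}
Let $X$ be a set of non-root nodes in a tree with a run of a $\mu$-automaton. There is a function $f:X\to X$ with finite range, preserving labels and states, such that the run remains a run when every edge into a node $x\in X$ is redirected to $f(x)$.
\end{lem}
\begin{proof}
Consider the parity game where Pathfinder moves along the edges of the tree. When he takes an edge into some $x\in X$, the play goes instead to an auxiliary position of least priority, which records only the label and the state of $x$. From there Automaton moves to any node of $X$ with that label and state. Automaton wins by always moving to $x$ itself. So she has a positional winning strategy. There are finitely many auxiliary positions, and the strategy gives $f$.
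\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
By induction on $\ell=0,\ldots,k+1$, we construct a $\mu$-formula $\psi_\ell$ and a tree that satisfies it, such that:
\begin{itemize}
\item $\psi_\ell$ implies $\psi$ and the correctness of the marks of levels below $\ell$;
\item the marks of levels $\ell,\ldots,k$ record a family of witnesses that avoid the root and satisfy (iii) of Lemma~\ref{lem:levels}.
\end{itemize}
For $\ell=0$ take $\psi$ and $M$.

For the induction step, pass to a tree with a run of an automaton for $\psi_\ell$, and replace every witness by the connected components of its preimage. Both conditions still hold. Apply Lemma~\ref{lem:redirect} to the set of tops of witnesses of level $\ell$, and unravel the result into a tree. This tree satisfies $\psi_\ell$.

The witnesses of level $\ell$ are disjoint, so no edge inside one of them is redirected. An edge that leaves one of them may be redirected, but only to a node with the same label, so it does not become a step of a $j$-path if it was not one before. Hence every copy of a witness of level at least $\ell$ is an isomorphic witness of the same kind. These copies satisfy (iii), and they account for all marks of levels at least $\ell$.

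A witness of level $\ell$ can be entered only through its top. So in the new tree, all witnesses of level $\ell$ are copies of the finitely many whose tops are in the range of $f$. Consequently, finitely many formulas $\pi_{j,n}$ and $\sigma_{j,n,m}$ suffice to show that the marks of level $\ell$ are correct. This is a statement of the $\mu$-calculus, and adding it to $\psi_\ell$ gives $\psi_{\ell+1}$.

The $\mu$-formula $\psi_{k+1}$ is satisfiable, so it has a finite model. By Lemma~\ref{lem:sound}, that model satisfies $\varphi$. Together with Lemma~\ref{lem:proper}, this proves the theorem.
\end{proof}

\section{Safe grammars}\label{sec:grammars}

We now turn to Theorem~\ref{thm:yes}. This section gives a sufficient condition for a bisimulation-invariant property $\theta$ to be definable in the $\mu$-calculus on finite models. The condition resembles Conway's finiteness of maximal factorizations~\cite{Con71}. The proof adapts the argument of~\cite{CDK25}, and we give it in full because we need it in this particular form.

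A \emph{term} over a finite set of variables is a finite directed graph with a set of roots. Its vertices are \emph{nodes}, labelled by sets of letters, and \emph{ports}, which are labelled by variables and have no outgoing edges. We identify terms related by a bisimulation that matches roots with roots in both directions. In particular, a port can be split into several twins. A term without ports is \emph{closed}. A closed term is \emph{good} if $\theta$ holds in all its roots.

A \emph{grammar} is a possibly infinite set of rules $X\to t$, where the \emph{head} $X$ is a variable and $t$ is a term, with finitely many variables in total. For a set $P$ of terms, $X\to P$ stands for all the rules $X\to t$ with $t\in P$.

A \emph{derivation from $X$} consists of finitely many \emph{pieces}, each of them a graph that represents the right-hand side of a rule. One piece, with head $X$, is initial. Some ports are \emph{linked}, each to one piece whose head is the label of the port. To obtain the \emph{result}, give each linked port edges to the roots of its piece, and then hide the linked ports. The roots of the result are the unhidden vertices reached from roots of the initial piece through hidden ones only. The result is said to be \emph{derivable from $X$}.

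We use two properties of derivations under the name of \emph{regrouping}.
\begin{itemize}
\item Cut some links of a derivation. Every piece then generates, along the uncut links, a derivable term. Linking these terms as the cut links prescribe gives the original result. This is because hiding can be done in stages.
\item If $t$ is derivable from $X$, then adding the rule $X\to t$ creates no new derivable terms. To eliminate a piece that represents $t$, replace it by its product with a derivation of $t$ along the bisimulation between the two. In this product, a linked port is paired with the last vertex matched before it.
\end{itemize}

A grammar with a start variable $S$ is \emph{safe} if all closed terms derivable from $S$ are good. Derivations are finite, so a grammar is safe if and only if all its finite subsets are. By Zorn's lemma, every safe grammar is contained in a maximal one over the same variables.

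\begin{prop}\label{prop:finite}
If there are finitely many maximal safe grammars over three variables, then $\theta$ agrees with a $\mu$-formula on finite models.
\end{prop}

Assume the hypothesis for the rest of this section. A \emph{context} is a grammar with a start variable and a distinguished variable $z$, the \emph{hole}. It \emph{accepts} a set $P$ of terms if it is safe after adding $z\to P$. As far as sets over $x_1,\ldots,x_m$ are concerned, every context is equivalent to one of the form
\begin{equation}\label{eq:normal}
S\to c_0,\qquad x_1\to c_1,\quad\ldots,\quad x_m\to c_m,
\end{equation}
where $S$ and the hole $z$ are fresh and the $c_i$ are sets of terms over $\{z\}$. To see this, regroup the parts of a derivation that lie between consecutive uses of $P$.

A set of terms over $\{x\}$ is called \emph{unary}. Write $P\equiv Q$ if the unary sets $P$ and $Q$ are accepted by the same contexts. This relation has finite index. Indeed, by~\eqref{eq:normal}, the class of $P$ is determined by which maximal safe grammars over $\{S,x,z\}$ contain $z\to P$.

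Let $P\cdot Q$ consist of the results of linking all ports of a term from $P$ to terms from $Q$. Let $P^\omega$ consist of the closed terms derivable from $x$ by the rules $x\to P$. By regrouping, the product is associative, and $\equiv$ is a congruence for both operations. For the latter, note that the operations can be carried out by additional rules of a context.

A set $e$ of terms over $x_1,\ldots,x_m$ is \emph{extremal} if it is maximal among the sets over these variables that are accepted by some fixed context. Write $e^\circ$ for the set of its closed terms. Its $i$-th \emph{direction} $e_i$ is the unary set of those terms in $e$ that use no variable other than $x_i$, with $x_i$ renamed to $x$.

\begin{lem}\label{lem:absorb}
Let $e$ be maximal for a context with hole $z$.
\begin{enumerate}
\item[(a)] If a term over $x_1,\ldots,x_m$ is derivable from $z$ in the context with $z\to e$ added, then it belongs to $e$.
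\item[(b)] If $P\equiv Q$ and $Q\subseteq e_i$, then $P\subseteq e_i$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), adding such a term to $e$ preserves safety, by regrouping. For (b), rename $x$ to $x_i$. The context with $z\to e$ added accepts $Q$, hence also $P$. In both cases the claim follows from maximality.
\end{proof}

By (b), equivalent directions are equal. So only finitely many sets occur as directions of extremal sets. The next lemma says that an extremal set can be tested in one direction at a time.

\begin{lem}\label{lem:split}
Let $e$ be extremal. For each $i$, let $D_i$ be a finite family of unary sets such that $(e_i\cdot d)^\omega\subseteq e$ for all $d\in D_i$. Then $e$ contains every closed term derivable from $z$ by the rules $z\to e$ and $x_i\to d$, where $d\in D_i$ has its variable renamed to $z$.
\end{lem}
\begin{proof}
Let $e$ be maximal for a context of the form~\eqref{eq:normal}, and let $d\in D_i$. Enlarge the context by the rules $x_i\to d$.

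Take a derivation of a closed term from $z$ in the enlarged context, with $z\to e$ added. Cut all links into and out of the pieces that come from $d$. Each piece from $e$ now generates a term over $\{x_i\}$ that is derivable in the old context. By Lemma~\ref{lem:absorb}(a), this term is in $e_i$. The result of the whole derivation is therefore in $(e_i\cdot d)^\omega$, and hence in $e$.

It follows that the enlarged context derives no new closed terms from $S$. So it accepts $e$, and $e$ is still maximal for it. Repeat this for all $i$ and all $d\in D_i$, and apply Lemma~\ref{lem:absorb}(a) to the final context.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Treat directions as letters of a finite alphabet, and write $[u]$ for the product of a nonempty word $u$. Call an infinite word \emph{admissible} if $[u_1]^\omega\subseteq\delta$ whenever one of its suffixes factorizes as $u_1u_2\cdots$, with all $u_j$ beginning with the same letter $\delta$ and all $[u_j]$ equivalent. By Lemma~\ref{lem:absorb}(b), the inclusion depends only on $\delta$ and the class of $[u_1]$. So admissibility is definable in \textsc{mso}, and it is recognized by a deterministic parity automaton $\mathcal D$, see~\cite{Tho97}.

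We define a $\mu$-automaton. It has an initial state, and states $(\delta,q)$ where $\delta$ is a direction and $q$ is a state of $\mathcal D$. Priorities are taken from $\mathcal D$. Write $a(x_1,\ldots,x_m)$ for the term whose root is a node labelled $a$, with the ports $x_1,\ldots,x_m$ as successors. For a state $(\delta,q)$ and a label $a$, we allow the set
\[
\{(e_1,qe_1),\ldots,(e_m,qe_m)\}
\]
whenever $e$ is extremal, contains $a(x_1,\ldots,x_m)$, and satisfies
\begin{equation}\label{eq:loca}
\delta\cdot e^\circ\subseteq\delta.
\end{equation}
Here $qe_i$ is the state of $\mathcal D$ after reading $e_i$ in $q$. For the initial state we let $q$ be the initial state of $\mathcal D$, and in place of~\eqref{eq:loca} we require that all terms in $e^\circ$ are good. We claim that a finite model is accepted if and only if it satisfies $\theta$.

Suppose first that a finite model satisfies $\theta$. For each node $v$, with label $a$ and successors $w_1,\ldots,w_m$, take the rule $v\to a(x_1,\ldots,x_m)$ and the rules $x_i\to w_i$, using private variables $x_i$. Start from the initial node. This grammar is safe, since everything it derives is bisimilar to the model. One node at a time, enlarge the set of right-hand sides for $v$ to a maximal set $e^v$ that preserves safety. Later enlargements do not destroy maximality. So by Lemma~\ref{lem:absorb}(a), all closed terms derivable from $v$ in the final grammar are in $e^v$.

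Automaton plays $e^v$ in the node $v$, and pairs $w_i$ with the $i$-th direction. Condition~\eqref{eq:loca} holds, as does its initial version. Consider an infinite play, and a factorization $u_1u_2\cdots$ as in the definition of admissibility. Some $u_j$ and $u_{j+n}$, with $n\ge1$, begin in the same node $v$. The terms in $[u_j\cdots u_{j+n-1}]^\omega$ are derivable from $v$, so they belong to $\delta$. This set is equivalent to $([u_1]^n)^\omega$, which contains $[u_1]^\omega$. By Lemma~\ref{lem:absorb}(b), we get $[u_1]^\omega\subseteq\delta$. Hence Automaton wins.

Conversely, suppose that a finite model is accepted, and fix a positional winning strategy. It reaches finitely many positions. Each such position $K$ comes with an extremal set $e^K$ that justifies the move in $K$. For each direction $i$ of $e^K$, there is a nonempty set of \emph{$i$-successors}, namely the next positions whose state is the $i$-th one listed in that move. Consider the grammar with the rules
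\[
K\to e^K\quad\text{and}\quad x_i\to K'\ \text{ for every $i$-successor $K'$ of $K$},
\]
again with private variables $x_i$. Using twin ports, we can derive the model itself from the initial position. It therefore suffices to show:
\begin{equation}\label{eq:claim}
\text{for every $K$, all closed terms derivable from $K$ are in $e^K$.}
\end{equation}

To \emph{decide} a position $K$ is to choose one $i$ and one $i$-successor $K'$, and to replace the rules for $K$ by $K\to e^K_i$ with $x$ renamed to $K'$. Positions with $m=0$ count as decided. We prove~\eqref{eq:claim} for all grammars obtained by deciding some positions, by induction on the number of undecided ones.

If all positions are decided, then each of them starts a unique path, which either stops at a position with $m=0$ or enters a cycle. For $m=0$ there is nothing to prove. For a position on a cycle, \eqref{eq:claim} follows because the repeated cycle is a suffix of a play, and plays are admissible. For the remaining positions it follows by~\eqref{eq:loca}.

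Now let $K$ be undecided. For a position $K'\neq K$, let $d_{K'}$ be the unary set of terms derivable from $K'$ without using rules for $K$, where the unlinked ports are those labelled $K$, renamed to $x$. Let $d_K$ consist of the single port $x$. If we decide $K$ in favour of an $i$-successor $K'$, then the closed terms derivable from $K$ are those in $(e^K_i\cdot d_{K'})^\omega$. By the induction hypothesis they are in $e^K$. Lemma~\ref{lem:split} now gives~\eqref{eq:claim} for $K$.

Finally, a closed term derivable from $K'\ne K$ belongs to $d_{K'}\cdot(e^K)^\circ$, by what we have just proved. The set $(e^K)^\circ$ is contained in every direction of $e^K$. So the term is still derivable from $K'$ after $K$ is decided in any way, and the induction hypothesis applies.
\end{proof}

\section{Bisimulation quantifiers}

Fix a modal logic $\Ll$ that has the finite model property and is closed under bisimulation quantifiers. We will show that every formula of $\Ll$ satisfies the hypothesis of Proposition~\ref{prop:finite}.

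\begin{lem}\label{lem:basic}
The logic $\Ll$ contains the $\mu$-calculus. If a finite model satisfies $\exists p.\varphi$, then some finite $p$-variant of it satisfies $\varphi$.
\end{lem}
\begin{proof}
The formula $q\wedge(\Box q)^{\top,\top}$ says that $q$ holds in all reachable nodes. By substitution we get the corresponding modality $\Box^*$. The least fixpoint $\mu p.\varphi$ is equivalent to $\forall p.(\Box^*(\varphi\to p)\to p)$, which proves the first claim by induction. For the second, apply the finite model property to the conjunction of $\varphi$ with a $\mu$-formula that defines the given model up to bisimulation, over the letters other than $p$.
\end{proof}

We first deal with models that do not branch, using the following result. Here a letter $1$ is \emph{neutral} for a language $L\subseteq\Sigma^\omega$ if $w_11w_21\cdots\in L$ is equivalent to $w_1w_2\cdots\in L$, whenever infinitely many of the finite words $w_i$ are nonempty.

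\begin{thm}[{\cite{BKSZ20}}]\label{thm:bksz}
Consider a class of $\omega$-languages that contains the $\omega$-regular ones, and is closed under Boolean operations and under images and inverse images of letter-to-letter homomorphisms. If it contains a non-regular language with a neutral letter, then it contains
\[
U=\{a^{k_1}ba^{k_2}b\cdots:\ \limsup k_n=\infty\}.
\]
\end{thm}

\begin{lem}\label{lem:words}
Every formula of $\Ll$ defines an $\omega$-regular language on $\omega$-words.
\end{lem}
\begin{proof}
Call a letter $s$ \emph{serial} if it holds in the initial node, and every node reachable through nodes with $s$ has a successor with $s$. For a formula $\varphi$ and fresh letters $s,s'$, let $\All\varphi$ say:
\begin{quote}
for every serial $s$ there is a serial $s'\subseteq s$ such that $\varphi^{s',\bot}$.
\end{quote}
This formula holds if and only if all infinite paths from the initial node, viewed as $\omega$-words, satisfy $\varphi$. Indeed, if they all do, then after unravelling we let $s'$ be a single path in $s$. If some path does not, then after unravelling we let $s$ be that path, and every serial $s'\subseteq s$ is bisimilar to it.

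Consider the class of $\omega$-languages defined by formulas of $\Ll$. It contains the $\omega$-regular languages, and it is closed under Boolean operations and inverse images. It is closed under images, because $\exists p.\neg\All\neg\varphi$ holds in a word exactly when some labelling of that word by $p$ satisfies $\varphi$. For each of its languages $L$, it also contains the language of words that have infinitely many letters other than a fresh letter $1$, and belong to $L$ once all $1$'s are erased. This is an application of hiding. The new language has a neutral letter, and it is not regular if $L$ is not.

Suppose that the class contains a non-regular language. By Theorem~\ref{thm:bksz}, some formula $\upsilon$ defines $U$. The conjunction of $\All\upsilon$ with ``there is an infinite path'' is satisfiable. It has no finite model, since such a model would have an ultimately periodic path, and $U$ contains no ultimately periodic word. This is a contradiction.
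\end{proof}

It remains to compare two lengths in a word, using a formula that has too many maximal grammars. Bisimulation quantifiers cannot mark all copies of a node in the same way, since every copy is labelled separately. Density makes up for this. In a finite model, a node that lies in a bottom strongly connected component can be reached again from all its descendants, so one marked copy is enough.

\begin{lem}\label{lem:finite}
For every formula $\theta$ of $\Ll$ and every finite set of variables, there are finitely many maximal safe grammars.
\end{lem}
\begin{proof}
Suppose not. The union of two distinct maximal safe grammars is unsafe, and this is witnessed by finitely many rules. So for every $n$ there are finite safe grammars $G_1,\ldots,G_n$, over the same variables and with start variable $S$, such that $G_i\cup G_j$ is unsafe for $i\neq j$. Consider the words
\[
w_{n,m}=(\#\,\mathit{red}^{\,n}\,\mathit{blue}^{\,m})^\omega\qquad(n,m\ge1),
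\]
whose three letters are not used by $\theta$. We will write a formula $\kappa$ of $\Ll$ that is true in every $w_{n,n}$, and false in $w_{n,m}$ whenever $n>m$. By pumping, no $\omega$-regular language behaves in this way, which contradicts Lemma~\ref{lem:words}.

\medskip\noindent\emph{The intended model.}
We describe a finite model $N_n$ that is bisimilar to $w_{n,n}$ over the three letters. It contains a cycle of length $2n+1$ that spells $w_{n,n}$, with nodes labelled $\mathit{back}$. The $i$-th red and the $i$-th blue node of this cycle both \emph{carry} the rules of $G_i$. This means that for every rule $X\to t$ of $G_i$, the node has a successor labelled $\mathit{head}_X$, whose successors are the roots of a copy of $t$. In this copy, nodes keep their labels and are additionally labelled $\mathit{node}$, while a port with variable $Y$ is labelled $\mathit{port}_Y$.

The attached graphs are multiplied by a counter modulo $2n+1$, so that every node has a position in the cycle and the letter of that position, and every edge advances the position by one. Finally, every node gets an edge to the $\mathit{back}$ node with the next position.

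\medskip\noindent\emph{Testing safety.}
Let $E$ be a letter. A \emph{reading} is a labelling by fresh, mutually exclusive letters $\mathit{read}$ and $\mathit{seek}_X$, one for each variable $X$, subject to the following conditions.
\begin{itemize}
\item The initial node has $\mathit{seek}_S$.
\item From every node with $\mathit{seek}_X$, a path of such nodes leads to a node with $\mathit{read}$. Every successor that has one of the fresh letters either has $\mathit{seek}_X$, or has both $\mathit{read}$ and $\mathit{head}_X$. In the second case the node itself is in $E$.
\item For every node with $\mathit{read}$, its successors labelled $\mathit{node}$ have $\mathit{read}$, its successors labelled $\mathit{port}_Y$ have $\mathit{seek}_Y$, and its other successors have none of the fresh letters.
\end{itemize}
These conditions are expressible in the $\mu$-calculus. Let $\safe(E)$ be the formula of $\Ll$ saying that all readings, in all variants, satisfy $(\Box\theta)^{\alpha,\beta}$. Here $\alpha$ is $\mathit{read}\wedge\mathit{node}$, and $\beta$ marks the other nodes with a fresh letter. In every model, $\safe(E)$ is preserved when $E$ shrinks. In a finite model that is bisimilar to $N_n$ over the letters of $N_n$, we also have the following.
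\begin{enumerate}
\item[(s1)] If all rules carried by nodes of $E$ belong to one safe grammar, then $\safe(E)$ holds.
\item[(s2)] If all rules of an unsafe grammar are carried by nodes of $E$ that lie in one bottom strongly connected component, then $\safe(E)$ fails.
\end{enumerate}

For (s1), by Lemma~\ref{lem:basic} it is enough to consider readings in finite variants. Such a reading yields derivations from $S$. The pieces are the parts that are read below heads. A port is split into twins, one linked to each head that it reaches by seeking. Hiding turns the reading into the results of these derivations, and they are good.

For (s2), take a derivation whose result is not good. Unravel the model, with infinitely many copies of every successor, and let the reading follow the derivation from the top down. At the start and at every port, it seeks a node of $E$ in the component that carries the required rule. Such a node is always reachable. After hiding, the successors of the initial node form a term bisimilar to the result of the derivation.

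\medskip\noindent\emph{The formula.}
A \emph{segment} is a path of $\mathit{back}$ nodes whose labels match $\#\,\mathit{red}^+\mathit{blue}^+\#$. Say that segments with some property are \emph{dense} if there is a reachable node all of whose descendants can reach the beginning of such a segment. For the properties below, this is expressible in the $\mu$-calculus. In a finite model, it means that some such segment lies in a bottom strongly connected component.

The formula $\kappa$ existentially quantifies all letters of the intended models other than $\#$, $\mathit{red}$ and $\mathit{blue}$, and states three conditions. All quantifiers are bisimulation quantifiers.
\begin{enumerate}
\item[(0)] Segments are dense.
\item[(1)] For all $D$ and $x$, suppose that the following segments are dense: those that lie in $D$ and have exactly one node in $x$, this node being red. Then there are $D'\subseteq D$ and $y$ such that the segments lying in $D'$ are dense, each segment lying in $D'$ has a blue node in $y$, and $\safe((D'\cap x)\cup y)$ holds.
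\item[(2)] For all $x$, $x'$ and $y$, suppose that the following segments are dense: those that have a red node in $x$, a later red node in $x'$, and a blue node in $y$. Then $\safe(x\cup y)$ or $\safe(x'\cup y)$ fails.
\end{enumerate}

\medskip\noindent\emph{The formula is true in $w_{n,n}$.}
We take $N_n$ as the witness. Condition (0) is clear. By Lemma~\ref{lem:basic}, it suffices to check (1) and (2) in finite variants.

For (1), pick one segment as in the assumption that lies in a bottom component, and let $D'$ be its set of nodes. If its node in $x$ is the $i$-th red one, let $y$ consist of its $i$-th blue node. Every segment in $D'$ passes through this node, because it is the only node of $D'$ with its position. The two nodes of $(D'\cap x)\cup y$ both carry $G_i$, so (s1) applies.

For (2), pick again a segment in a bottom component. Its three distinguished nodes carry $G_i$, $G_{i'}$ and $G_j$, with $i<i'$. One of $i$ and $i'$ differs from $j$, so (s2) applies.

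\medskip\noindent\emph{The formula is false in $w_{n,m}$ for $n>m$.}
Suppose that it is true. The word is bisimilar to a finite cycle, so by Lemma~\ref{lem:basic} some finite variant satisfies (0), (1) and (2). We know nothing about the added labels in this variant, but each of its nodes has a well-defined position in the cycle. Let $x_i$ be the set of all nodes at the $i$-th red position, and let $D_0$ be the set of all nodes.

Apply (1) to $D_{i-1}$ and $x_i$, for $i=1,\ldots,n$ in turn. Each time pass to a finite variant with fresh letters, which preserves everything established before. We obtain sets $D_1\supseteq\cdots\supseteq D_n$ and $y_1,\ldots,y_n$ such that $\safe((D_i\cap x_i)\cup y_i)$ holds for all $i$. Moreover, some segment in $D_n$ lies in a bottom component, and it has a blue node in each $y_i$.

This segment has only $m$ blue nodes, so one of them is in $y_i\cap y_j$ for some $i<j$. Put
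\[
x=D_n\cap x_i,\qquad x'=D_n\cap x_j,\qquad y=y_i\cap y_j.
\]
The assumption of (2) holds for these sets. But $\safe(x\cup y)$ and $\safe(x'\cup y)$ both hold, because safety is preserved when the set shrinks. This contradicts (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:yes}]
We have already recalled that the $\mu$-calculus has the required properties, and by Lemma~\ref{lem:basic} it is contained in $\Ll$. Let $\theta$ be a formula of $\Ll$. By Lemma~\ref{lem:finite} and Proposition~\ref{prop:finite}, some $\mu$-formula $\theta'$ agrees with $\theta$ on finite models. The formula $\neg(\theta\leftrightarrow\theta')$ belongs to $\Ll$ and has no finite model, so it has no model at all. Therefore $\theta$ and $\theta'$ are equivalent.
\end{proof}

\end{document}
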